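\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\htop}{\mathsf h_{\mathsf{top}}}
\newcommand{\pt}[1]{\langle #1\rangle}

\title{Slovak spaces by gluing two orbits of a flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Slovak space is a compact metric space, with at least three points, whose
self-homeomorphisms are exactly the powers of one minimal homeomorphism.
Downarowicz, Snoha and Tywoniuk proved that such spaces exist and that the
generator can have any topological entropy in $[0,\infty]$. We give a short
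elementary proof of this theorem. Instead of blowing up an orbit, we glue two
asymptotic orbits of a suspension flow at countably many points. The simple
closed curves so created are the only ones in the quotient, and their
arrangement determines every homeomorphism.

\medskip\noindent
\textbf{Keywords} Slovak space $\cdot$ Minimal homeomorphism $\cdot$
Topological entropy $\cdot$ Toeplitz system

\noindent
\textbf{Mathematics Subject Classification} 37B05 (primary) $\cdot$ 37B40
$\cdot$ 54F15 (secondary)
\end{abstract}

\section{Introduction}

Let $X$ be a compact metric space and let $H(X,X)$ be the group of its
self-homeomorphisms. If $X$ carries a minimal homeomorphism $T$, this group
contains the powers of $T$, and in the familiar examples it contains much more.
Downarowicz, Snoha and Tywoniuk \cite{DST} discovered infinite spaces for which
it contains nothing else, and named them \emph{Slovak spaces}. Their main
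result \cite[Theorem~5]{DST} says that Slovak spaces exist with every entropy
in $[0,\infty]$. The purpose of this note is to prove that theorem in a simpler
way.

\medskip
The earlier constructions known to us are the following.
\begin{enumerate}
\item[(1)] In \cite{DST} one starts from a minimal time-$t$ map of a suspension
flow and inserts a $\sin(1/x)$-curve at each point of one orbit, by closing the
graph of an infinite series. A uniform continuity estimate
\cite[Lemma~3]{DST} extends the map to the closure. The entropy is prescribed
by means of Lehrer's theorem on strictly ergodic models \cite{Le} and the
variational principle. Akin and Rautio \cite{AR} use variations of this
construction.
\item[(2)] Boro\'nski, Clark and Oprocha \cite{BCO} replace the series by
iterated inverse limits and insert pseudo-arcs. They obtain \emph{almost
Slovak} spaces, which may have additional orientation-reversing homeomorphisms.
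\item[(3)] Boro\'nski, \v Cin\v c and Fory\'s-Krawiec \cite{BCF} obtain Slovak
spaces by inserting asymmetric continua with the method of \cite{BCO}. They
also obtain decomposable ones by collapsing continua in a product of two such
spaces.
\end{enumerate}

Each of these constructions goes through an \emph{extension} of the initial
system. One therefore has to build a new compact space, extend the
homeomorphism to the inserted continua, and verify that it stays minimal. We
pass to a \emph{factor} instead, and these steps disappear.
\begin{enumerate}
\item[(a)] Our space is a suspension in which countably many pairs of points
are identified. The time-one map descends to it and automatically keeps its
minimality and its entropy.
\item[(b)] Rigidity follows from a list of the simple closed curves in the
space, see Lemma~\ref{L:beads} and Figure~\ref{F:necklace}.
\item[(c)] The base of the suspension is a standard Toeplitz system, written
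out in Section~\ref{S:zero}. No invariant measures are needed, and the only
nontrivial results quoted in the proof are two classical entropy formulas.
\end{enumerate}

From \cite{DST} we keep the use of a minimal time map of a suspension, and the
idea of describing the successor relation on one dense orbit in topological
terms. The hole-filling construction of Section~\ref{S:zero} is in the style of
Oxtoby \cite{Ox} and Williams \cite{Wi}, and we claim no novelty for it.
Pinching and collapsing have been used before to modify minimal systems, see
\cite{BKS,BNW,BCF}. What appears to be new is that gluing alone, with no
blow-up, produces a Slovak space.

\section{Preliminaries}

A \emph{system} is a homeomorphism of a compact metrizable space. It is
\emph{minimal} if all forward orbits are dense, and this property passes to
factors. We use the standard fact that the quotient of a compact metrizable
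space by a closed equivalence relation is compact and metrizable.

Let $p_1<p_2<\cdots$ be positive integers, each dividing the next. The
\emph{odometer} is the group $G=\varprojlim\Z/p_k\Z$ with the map
$g\mapsto g+1$. It has entropy zero and no periodic points. We write $g=(g_k)$
and call the sets $\{g:g_k=e\}$, where $e\in\Z/p_k\Z$, \emph{cylinders}. The
times at which an orbit visits such a cylinder form a residue class modulo
$p_k$.

Fix an irrational number $\alpha>0$. The \emph{suspension} of a system $(C,S)$
is the compact metrizable space
\[
\Sigma_C=(C\times\R)\big/\bigl((c,s+\alpha)\sim(Sc,s)\bigr),
\]
with the flow $\phi_t[c,s]=[c,s+t]$, where $[c,s]$ denotes the class of
$(c,s)$. The projection $C\times\R\to\Sigma_C$ is a covering map, so paths
lift. Hence, if $C$ is zero-dimensional, every path in $\Sigma_C$ lies in a set
$\{[c,s]:s\in I\}$ with $c\in C$ and $I$ a compact interval.

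Topological entropy $\htop$ does not increase in subsystems or factors, and it
is additive under products. For a subshift over a finite alphabet it is the
exponential growth rate of the number of words (see \cite[Chapter~7]{Wa}). We
also need two facts from \cite[Theorem~17 and Proposition~21]{Bo}:
\begin{enumerate}
\item[(E1)] A factor map with finite fibers preserves entropy.
\item[(E2)] For a continuous flow on a compact metric space,
$\htop(\phi_t)=t\,\htop(\phi_1)$ for all $t>0$.
\end{enumerate}

\section{The zero-dimensional system}\label{S:zero}

\begin{lemma}\label{L:base}
For every $\eta\in[0,\infty]$ there are a zero-dimensional system $(C,S)$ of
entropy $\eta$ and a factor map $\gamma$ from $C$ onto an odometer $G$ such
that
\begin{enumerate}
\item[\rm(i)] every nonempty open subset of $C$ contains the $\gamma$-preimage
of a cylinder;
\item[\rm(ii)] there are distinct points $a,b\in\gamma^{-1}(0)$ with
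$d(S^na,S^nb)\to0$ as $|n|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eta<\infty$, write $\eta=\delta\log m$ with an integer $m\ge2$ and
$\delta\in[0,1)$, and let $A=\{1,\dots,m\}$. If $\eta=\infty$, let
$\delta=\frac12$ and let $A=\{1,2,\dots,\infty\}$ be the one-point
compactification of the positive integers. Put $A_k=A\cap\{1,\dots,k\}$ and fix
rational numbers $1=\delta_1>\delta_2>\cdots$ converging to $\delta$.

We define words $B_k$ over $A_k\cup\{*\}$ in which the symbol $*$, called a
\emph{hole}, has proportion $\delta_k$. Let $B_1=*$. Given $B_k$, let $W_k$ be
a concatenation of all words obtained from $B_kB_k$ by filling its holes with
letters of $A_k$. Put
\[
B_{k+1}=B_k\cdots B_k\,W_k\cdots W_k,
\]
with the numbers of copies chosen so that $B_k\cdots B_k$ takes up the fraction
$\delta_{k+1}/\delta_k$ of the length. Let $p_k$ be the length of $B_k$, and
let $G$ be the corresponding odometer. Numbering positions from $0$, regard
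$B_k$ as a function on $\Z/p_k\Z$, and let
\[
C=\bigl\{(g,x)\in G\times A^{\Z}:\ x_n=B_k(g_k+n)\text{ for all $k,n$ with }
B_k(g_k+n)\ne*\bigr\}.
\]
This set is closed and invariant under the homeomorphism $S$ which adds $1$ to
$g$ and shifts $x$ to the left. The conditions on $x$ are consistent, because
$B_{k+1}$ arises from copies of $B_k$ by filling holes. So $\gamma(g,x)=g$ is a
factor map onto $G$.

Every $B_k$ begins with a hole, so for $g=0$ there is no condition on $x_0$.
Two points of $\gamma^{-1}(0)$ which differ only in $x_0$ satisfy (ii).

To prove (i), let $U$ be a neighborhood of $(g,x)\in C$. For large $k$ it
contains all $(g',x')\in C$ such that $g'_k=g_k$ and $x'_n=\min(x_n,k)$ for
$|n|<p_k/2$. The word $(\min(x_n,k))_{|n|<p_k/2}$ has length at most $p_k$ and
agrees with $B_k(g_k+n)$ outside the holes. It is therefore part of one of the
fillings of $B_kB_k$ listed in $W_k$. So there is $e\equiv g_k\pmod{p_k}$ such
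that $B_{k+1}(e+n)=\min(x_n,k)$ for $|n|<p_k/2$. All $(g',x')\in C$ with
$g'_{k+1}=e$ lie in $U$.

Finally, let $C'$ be the projection of $C$ to $A^{\Z}$. It is a factor of $C$,
and $C\subset G\times C'$, so $C'$ has the same entropy as $C$. Applying
$\min(\,\cdot\,,l)$ to each letter maps $C'$ onto a subshift over $A_l$. For
$k\ge l$ this subshift has at least $|A_l|^{\delta_kp_k}$ words of length
$p_k$, since every filling of $B_k$ with letters of $A_l$ occurs in $B_{k+1}$.
Hence $\htop(S)\ge\sup_l\delta\log|A_l|=\eta$. If $\eta<\infty$, a word of
length $jp_k$ in $C'$ is determined by $g_k$ and by the letters in
$j\delta_kp_k$ holes, so there are at most $p_km^{j\delta_kp_k}$ such words.
Hence $\htop(S)\le\inf_k\delta_k\log m=\eta$.
\end{proof}

\section{Slovak spaces}

\begin{definition}[\cite{DST}]
A compact metrizable space $X$ with at least three points is a \emph{Slovak
space} if $H(X,X)=\{T^n:n\in\Z\}$ for some minimal homeomorphism $T$. The
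\emph{entropy} of the space is $\htop(T)$.
\end{definition}

Fix $h\in[0,\infty]$. Take $C$, $S$, $\gamma$, $a$, $b$ from Lemma~\ref{L:base}
with $\eta=\alpha h$, and let $(\phi_t)$ be the suspension flow on $\Sigma_C$.

\begin{lemma}\label{L:time}
The map $\phi_1$ is minimal and has entropy $h$.
\end{lemma}

\begin{proof}
Let $[c,s]\in\Sigma_C$, let $U\subset C$ be nonempty and open, and let $I$ be
an open interval. By (i), there are integers $r$ and $p\ge1$ with
$S^{r+ip}c\in U$ for all $i\in\Z$. We have
\[
\phi_n[c,s]=[S^{r+ip}c,\ s+n-(r+ip)\alpha].
\]
Since $p\alpha$ is irrational, the second coordinate belongs to $I$ for some
integers $n\ge0$ and $i$. Thus the forward orbit of $[c,s]$ meets the image of
$U\times I$, and $\phi_1$ is minimal.

The map $\phi_\alpha$ is an at most two-to-one factor of $S\times\mathrm{id}$
on $C\times[0,\alpha]$. So $\htop(\phi_\alpha)=\alpha h$ by (E1), and
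$\htop(\phi_1)=h$ by (E2).
\end{proof}

We now glue. Since the odometer has no periodic points,
\begin{equation}\label{E:inj}
(c,s)\mapsto[c,s]\ \text{ is injective on }\ \gamma^{-1}(g)\times\R,\
\text{ for each } g\in G.
\end{equation}
In particular, the points $[a,s]$ and $[b,s]$, $s\in\R$, are all distinct. Let
\[
E=\{\,n+\tfrac1j:\ n\in\Z,\ j\ge1\,\}.
\]
This closed set contains $\Z$, satisfies $E+1=E$, and accumulates at each
integer from the right only. We define
\[
X=\Sigma_C\big/\bigl([a,s]\sim[b,s]\ \text{ for } s\in E\bigr),
\]
and write $\pt{c,s}$ for the image of $[c,s]$ in $X$.

The relation $\sim$ is closed. Indeed, along a subsequence, any sequence
$s_i\in E$ either converges to a point of $E$ or satisfies $|s_i|\to\infty$. In
the second case the distance between $[a,s_i]$ and $[b,s_i]$ tends to zero, by
(ii) and the uniform continuity of $C\times[0,\alpha]\to\Sigma_C$. So $X$ is
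compact and metrizable. Since $E+1=E$, the map $\phi_1$ induces a homeomorphism
\[
T\colon X\to X,\qquad T\pt{c,s}=\pt{c,s+1}.
\]
It is an at most two-to-one factor of $\phi_1$. By Lemma~\ref{L:time} and (E1),
\emph{$T$ is minimal and has entropy $h$.}

Between consecutive points of $E$, the two glued orbits form a simple closed
curve
\[
O_{n,j}=\bigl\{\pt{c,s}:\ c\in\{a,b\},\ \
n+\tfrac1{j+1}\le s\le n+\tfrac1j\bigr\}\qquad(n\in\Z,\ j\ge1).
\]
We call these curves \emph{beads}. We also put $z_n=\pt{a,n}=\pt{b,n}$ and call
\[
N_n=\bigcup_{j\ge1}O_{n,j}=\{\pt{c,s}:\ c\in\{a,b\},\ n<s\le n+1\}
\]
a \emph{necklace} (see Figure~\ref{F:necklace}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=3.8cm,y=3.8cm]
\foreach \n/\lw in {0/0.3pt,1/1pt,2/0.3pt}{
  \foreach \j in {1,...,20}{
    \pgfmathsetmacro{\rad}{0.5/(\j*(\j+1))}
    \pgfmathsetmacro{\cen}{\n+1/\j-\rad}
    \draw[line width=\lw] (\cen,0) circle[radius=\rad];
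  }
  \draw[line width=\lw] (\n,0)--(\n+0.05,0);
}
\foreach \n in {0,1,2,3}{\fill (\n,0) circle[radius=1.7pt];}
\node[below right] at (0,-0.02) {$z_{n-1}$};
\node[below right] at (1,-0.02) {$z_n$};
\node[below right] at (2,-0.02) {$z_{n+1}$};
\node at (1.75,0) {$O_{n,1}$};
\node at (0.38,0.24) {$N_{n-1}$};
\node at (1.38,0.24) {$N_n$};
\node at (2.38,0.24) {$N_{n+1}$};
\end{tikzpicture}
\caption{The two glued orbits. The necklace $N_n$ (thick) contains $z_{n+1}$
and accumulates at $z_n$.}
\label{F:necklace}
\end{figure}

\begin{lemma}\label{L:beads}
Every simple closed curve $J\subset X$ is a bead.
\end{lemma}

\begin{proof}
Since $\gamma(a)=\gamma(b)$, the formula $\pt{c,s}\mapsto[\gamma(c),s]$ defines
a continuous map $X\to\Sigma_G$. It sends $J$ into $\{[g,s]:s\in I\}$ for some
$g\in G$ and some compact interval $I$. If $g$ is in the orbit of $0$, we may
translate $I$ and assume that $g=0$. With $F=\gamma^{-1}(g)$, we get
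\[
J\subset K=\{\pt{c,s}:\ c\in F,\ s\in I\}.
\]
By \eqref{E:inj} and compactness, $K$ is the space $F\times I$ with $(a,s)$ and
$(b,s)$ identified for $s\in E\cap I$ if $g=0$, and with no identifications
otherwise.

Let $c\in F\setminus\{a,b\}$. Then $\{c\}$ is an intersection of clopen sets
$V\subset F$ missing $a$ and $b$, and for each of them $V\times I$ is clopen in
$K$. If the connected set $J$ met the arc $\{c\}\times I$, it would lie in this
arc, which is impossible. Therefore $g=0$ and $J$ lies in the image of
$\{a,b\}\times I$.

On that image the coordinate $s$ is a continuous function which takes each
value in $E\cap I$ exactly once. No single point disconnects $J$, so the
nondegenerate interval $s(J)$ has no point of $E$ in its interior. Hence $J$ is
contained in a bead and, being a simple closed curve, equals it.
\end{proof}

\begin{theorem}\label{T:main}
For every $h\in[0,\infty]$ there is a Slovak space of entropy $h$.
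\end{theorem}

\begin{proof}
The space $X$ is infinite, and $T$ is minimal with entropy $h$. It remains to
show that every $f\in H(X,X)$ is a power of $T$.

By Lemma~\ref{L:beads}, $f$ permutes the beads. The necklaces are pairwise
disjoint, and consecutive beads of one necklace intersect. Thus two beads lie
in the same necklace exactly when they are joined by a finite chain of beads,
each meeting the next. It follows that $f(N_n)=N_{\sigma(n)}$ for some
permutation $\sigma$ of $\Z$. Now
\[
\overline{N_n}\setminus N_n=\{z_n\}\qquad\text{and}\qquad z_{n+1}\in N_n .
\]
The first relation gives $f(z_n)=z_{\sigma(n)}$ for all $n$. The second then
gives $z_{\sigma(n+1)}\in N_{\sigma(n)}$, that is, $\sigma(n+1)=\sigma(n)+1$.
So, with $l=\sigma(0)$,
\[
f(z_n)=z_{n+l}=T^lz_n\qquad(n\in\Z).
\]
The points $z_n$ form an orbit of $T$, so they are dense. Hence $f=T^l$.
\end{proof}

\begin{remark}
Like the spaces of \cite{DST}, the space $X$ is a one-dimensional continuum. It
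is connected because the connected set $\{\pt{a,s}:s\in\R\}$ is dense. The map
$X\to\Sigma_G$ in the proof of Lemma~\ref{L:beads} has zero-dimensional fibers
and a one-dimensional range, so $\dim X\le1$ by Hurewicz's theorem on
dimension-lowering maps \cite[Theorem~VI~7]{HW}.
\end{remark}

\begin{remark}
Section~\ref{S:zero} is needed only to reach every value of the entropy. For
the mere existence of a Slovak space one can take for $(C,S)$ the
period-doubling subshift. It is a minimal almost 1-1 extension of the dyadic
odometer, and it has a fiber consisting of two sequences that differ in one
coordinate. So it satisfies (i) and (ii).
\end{remark}

In a separate result, \cite[Section~5]{DST} shows that the particular spaces
constructed there admit no minimal non-invertible maps. That argument uses
path-components which are not dense, whereas every path-component of our space
is dense. We do not claim this further property for $X$.

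\begin{question}
Can $(C,S)$ be chosen so that every minimal continuous self-map of $X$ is
invertible?
\end{question}

\begin{thebibliography}{99}

\bibitem{AR} E. Akin, J. Rautio, \emph{Chain transitive homeomorphisms on a
space: all or none}, Pacific J. Math. 291 (2017); arXiv:1511.02072.

\bibitem{BNW} A. Bi\'s, H. Nakayama, P. Walczak, \emph{Locally connected
exceptional minimal sets of surface homeomorphisms}, Ann. Inst. Fourier 54
(2004), 711--731.

\bibitem{BCF} J. P. Boro\'nski, J. \v Cin\v c, M. Fory\'s-Krawiec, \emph{On
rigid minimal spaces}, J. Dynam. Differential Equations 33 (2021);
arXiv:1912.12858.

\bibitem{BCO} J. P. Boro\'nski, A. Clark, P. Oprocha, \emph{A compact minimal
space $Y$ such that its square $Y\times Y$ is not minimal}, Adv. Math. 335
(2018), 261--275.

\bibitem{Bo} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous
spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

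\bibitem{BKS} H. Bruin, S. Kolyada, \v L. Snoha, \emph{Minimal nonhomogeneous
continua}, Colloq. Math. 95 (2003), 123--132.

\bibitem{DST} T. Downarowicz, \v L. Snoha, D. Tywoniuk, \emph{Minimal spaces
with cyclic group of homeomorphisms}, J. Dynam. Differential Equations 29
(2017), 243--257; arXiv:1503.03246.

\bibitem{HW} W. Hurewicz, H. Wallman, \emph{Dimension Theory}, Princeton
University Press, 1941.

\bibitem{Le} E. Lehrer, \emph{Topological mixing and uniquely ergodic systems},
Israel J. Math. 57 (1987), 239--255.

\bibitem{Ox} J. C. Oxtoby, \emph{Ergodic sets}, Bull. Amer. Math. Soc. 58
(1952), 116--136.

\bibitem{Wa} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer,
1982.

\bibitem{Wi} S. Williams, \emph{Toeplitz minimal flows which are not uniquely
ergodic}, Z. Wahrsch. Verw. Gebiete 67 (1984), 95--107.

\end{thebibliography}

\end{document}
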